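\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a Wiener--Ikehara theorem]{A short real-variable proof of the Chen--Vindas version of the Wiener--Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Koga, Chen and Vindas proved a Wiener--Ikehara theorem whose boundary hypotheses concern only the real part of the Laplace transform. We give a short, self-contained proof of their theorem in its full generality. It consists in integrating the real part against two explicit weights, a cubic polynomial and Fej\'er's triangle, and needs neither complex function theory nor distributions. The method also covers Laplace--Stieltjes transforms.
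\end{abstract}

\maketitle

\section{Introduction}

The theorem of Wiener and Ikehara \cite{Ikehara,Wiener} recovers the growth of a function from the behavior of its Laplace transform near the line of convergence, and is a standard route to the prime number theorem. Its history is surveyed in \cite[Chapter III]{Korevaar}; for recent work, see \cite{CV,Debruyne,DV,Koga,TV,Zhang}.

In the classical setting $S$ is non-decreasing and $\mathcal{L}\{S;s\}=\int_0^\infty S(x)e^{-sx}\dd x$ converges for $\re s>1$. If $\mathcal{L}\{S;s\}-a/(s-1)$ extends continuously to $\re s\geq1$, then $e^{-x}S(x)\to a$. Debruyne and Vindas \cite{DV} and Zhang \cite{Zhang} replaced monotonicity by a weaker condition. A real function $S$ is \emph{log-linearly slowly decreasing} if to every $\varepsilon>0$ there correspond $\delta,x_0>0$ with
\begin{equation}\label{eq:sd}
S(y)\geq S(x)-\varepsilon e^{x}\qquad\text{whenever } x_0\leq x\leq y\leq x+\delta .
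\end{equation}

With renewal theory in view, Koga \cite[Theorem 2]{Koga} found a version that uses only the real part of the transform and does not require $a$ to be known beforehand. In the formulation of \cite{CV}, his result is case (B.1) of the theorem below under the additional assumption
\begin{equation}\label{eq:koga}
\int_1^\infty \frac{|S(x)|}{x^2e^{x}}\dd x<\infty .
\end{equation}
Chen and Vindas removed this assumption and added the alternative (B.2).

\begin{theorem}[Laplace transforms, {\cite[Theorem 1.2]{CV}}]\label{th:main}
Consider a log-linearly slowly decreasing $S\in L^1_{loc}[0,\infty)$ whose Laplace transform converges for $\re s>1$, and put $U(s)=\re\mathcal{L}\{S;s\}$. Assume that some $f\in L^1_{loc}(\R\setminus\{0\})$ satisfies
\begin{equation}\label{eq:L1}
\lim_{\sigma\to1^+}\int_J|U(\sigma+it)-f(t)|\dd t=0
\end{equation}
for all compact intervals $J\subset\R\setminus\{0\}$. Assume also that, for some $\lambda>0$, either
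\begin{itemize}
\item[(B.1)] $U(\sigma+it)\geq g(t)$ for $1<\sigma\leq2$ and a.e.\ $t\in(-\lambda,\lambda)$, with $g\in L^1(-\lambda,\lambda)$, or
\item[(B.2)] $\displaystyle\sup_{1<\sigma<2}\int_{-\lambda}^{\lambda}|U(\sigma+it)|\dd t<\infty$.
\end{itemize}
Then the following limits exist, are finite, and agree:
\begin{equation}\label{eq:conclusion}
\lim_{x\to\infty}e^{-x}S(x)=\lim_{\sigma\to1^+}(\sigma-1)U(\sigma).
\end{equation}
\end{theorem}

The proof in \cite{CV} transplants $U$ to the disc and uses the boundary regularity of conformal maps and the harmonic Hardy space $h^1$ to produce a boundary distribution. That distribution is identified as a locally integrable function plus a point mass. A lemma on pseudofunction boundary values of harmonic conjugates then recovers the imaginary part, and the exact Wiener--Ikehara theorem \cite[Theorem 3.6]{DV} gives the conclusion.

Our purpose is to prove Theorem \ref{th:main} without any of these steps. Beyond basic integration theory we use only the Riemann--Lebesgue lemma. After a reduction to $S\geq0$, the argument rests on two observations. First, the weight
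\[
p(t)=(\lambda+3t)(\lambda-t)^2,\qquad 0\leq t\leq\lambda,
\]
is non-negative, but its cosine transform is eventually negative. Hence the integral $\int_0^\lambda U(\sigma+it)p(t)\dd t$ is bounded above however large $e^{-x}S(x)$ may be at infinity, and this turns (B.1) into (B.2) on a smaller interval. Second, the difference of two Fej\'er means of $e^{-|x|}S(|x|)$ is an integral of $U$ against a weight that vanishes at $t=0$. So the singularity at $s=1$ never has to be identified.

The use of the weight $p$ is the main new ingredient; the other devices have precedents. Fej\'er's kernel is employed as in Bochner's proof of the classical theorem \cite{Bochner}. Symmetrizing so that only a real part appears is the method of Feller and Orey \cite{FO}, and taking differences to suppress the singular point is also familiar in renewal theory (see, e.g., \cite{Koga2}). The reduction to $S\geq0$ comes from \cite[Proposition 3.1]{DV}. The closest arguments are in the final section of \cite{CV}. There, Remark 7.1 derives (B.2) from (B.1) with a smooth weight, but needs \eqref{eq:koga} to do so. Theorem 7.5 of that paper combines an identity like \eqref{eq:I} with monotone convergence to obtain $S(x)=O(e^x)$, and the authors note that this can replace the conformal mapping step under (B.2). Band-limited functions of eventually constant sign are well known from Logan's extremal problems; see \cite{GIT}.

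The same two weights yield the variant from which Blackwell's renewal theorem is deduced in \cite{CV}.

\begin{theorem}[Laplace--Stieltjes transforms, {\cite[Theorem 1.3]{CV}}]\label{th:stieltjes}
Consider a log-linearly slowly decreasing $S$ of locally bounded variation, vanishing on $(-\infty,0)$, for which $\mathcal{L}\{\mathrm{d}S;s\}=\int_{0^-}^\infty e^{-sx}\dd S(x)$ converges when $\re s>1$. If $U(s)=\re\mathcal{L}\{\mathrm{d}S;s\}$ satisfies \eqref{eq:L1} and one of \textup{(B.1)}, \textup{(B.2)}, then \eqref{eq:conclusion} holds.
\end{theorem}

Section \ref{sec:lemma} contains the classical passage from Fej\'er means to pointwise convergence. Theorem \ref{th:main} is proved in Section \ref{sec:main}. Section \ref{sec:stieltjes} supplies the changes needed for Theorem \ref{th:stieltjes}, and Section \ref{sec:remarks} records two by-products.

\section{A Tauberian lemma for Fej\'er means}\label{sec:lemma}

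For $T>0$, the Fej\'er kernel
\begin{equation}\label{eq:fejer}
K_T(x)=\frac1\pi\int_0^T\Big(1-\frac tT\Big)\cos xt\dd t=\frac{1-\cos Tx}{\pi Tx^2}
\end{equation}
is even and non-negative, has integral $1$ over $\R$, and satisfies $K_T(x)=TK_1(Tx)$. The next lemma is the usual last step in the proof of the Wiener--Ikehara theorem. We include the proof, noting that the limits $a_T$ are not assumed to be equal.

\begin{lemma}\label{lem:fejer}
Let $S\in L^1_{loc}[0,\infty)$ be non-negative and log-linearly slowly decreasing, and put $\tau(x)=e^{-|x|}S(|x|)$. Suppose that, for every $T>0$,
\[
(\tau*K_T)(h)=\int_{-\infty}^\infty\tau(x)K_T(h-x)\dd x
\]
tends to a finite limit $a_T$ as $h\to\infty$. Then $\tau(x)$ has a finite limit as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell$ and $L$ be the lower and upper limits of $\tau$ at $\infty$, and fix $\varepsilon>0$. By \eqref{eq:sd}, there are $\delta\in(0,\varepsilon/2)$ and $x_0>0$ such that
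\begin{equation}\label{eq:sdtau}
\tau(x)\leq e^{\varepsilon}\tau(y)+\varepsilon\qquad\text{for } x_0\leq x\leq y\leq x+2\delta .
\end{equation}
The numbers $m_T=\int_{-\delta}^{\delta}K_T(x)\dd x\in(0,1)$ tend to $1$ as $T\to\infty$.

Take $x=h-\delta$ in \eqref{eq:sdtau}, multiply by $K_T(h-y)$, and integrate over $|y-h|\leq\delta$. Since $\tau\geq0$, we get $m_T\,\tau(h-\delta)\leq e^\varepsilon(\tau*K_T)(h)+\varepsilon$ for large $h$, whence
\begin{equation}\label{eq:upper}
m_TL\leq e^{\varepsilon}a_T+\varepsilon .
\end{equation}
Thus $L<\infty$, and $\tau\leq L+1$ outside some interval $[-x_1,x_1]$.

Now split the integral defining $(\tau*K_T)(h)$ into three parts. The range $|x|\leq x_1$ contributes $o(1)$ as $h\to\infty$, because $K_T$ vanishes at infinity. The range $|x-h|\leq\delta$ contributes at most $e^\varepsilon\tau(h+\delta)+\varepsilon$, by \eqref{eq:sdtau}. The rest contributes at most $(L+1)(1-m_T)$. Taking lower limits,
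\[
a_T\leq e^{\varepsilon}\ell+\varepsilon+(L+1)(1-m_T).
\]
Insert this in \eqref{eq:upper}, let $T\to\infty$, and then let $\varepsilon\to0$. The result is $L\leq\ell$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We only have to show that $e^{-x}S(x)$ has a finite limit. Indeed, $(\sigma-1)U(\sigma)$ is the average of this function against the density $(\sigma-1)e^{-(\sigma-1)x}$, and so tends to the same limit.

\begin{claim}\label{cl:positive}
We may assume that $S\geq0$.
\end{claim}

\begin{proof}
Apply \eqref{eq:sd} with $\varepsilon=1$, going from $x_0$ to $x\geq x_0$ in steps of length $\delta$ and one final shorter step. For a constant $C>0$, this gives
\[
S(x)\geq S(x_0)-\sum_{0\leq k\leq(x-x_0)/\delta}e^{x_0+k\delta}\geq-Ce^{x}.
\]
Replace $S$ by $S(x)\mathbf{1}_{[x_0,\infty)}(x)+Ce^x$, which is non-negative and still satisfies \eqref{eq:sd}. This adds to $U$ the real part of an entire function and the term $C(\sigma-1)/((\sigma-1)^2+t^2)$. The latter is positive, has integral $\pi C$ in $t$, and tends to $0$ uniformly away from $t=0$ as $\sigma\to1^+$. So the hypotheses persist, with new $f$ and $g$, while $e^{-x}S(x)$ changes by the constant $C$ for $x\geq x_0$.
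\end{proof}

The Laplace integral now converges absolutely. For $\sigma>1$, $T>0$, and real $p\in C[0,T]$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_0^TU(\sigma+it)p(t)\dd t=\int_0^\infty S(x)e^{-\sigma x}P(x)\dd x,
\quad P(x)=\int_0^Tp(t)\cos xt\dd t .
\end{equation}
We use this identity twice.

\begin{claim}\label{cl:bound}
For every $T>0$, we have $\displaystyle M_T:=\limsup_{\sigma\to1^+}\int_0^T|U(\sigma+it)|\dd t<\infty$.
\end{claim}

\begin{proof}
By \eqref{eq:L1}, it suffices to show that $M_{\lambda/2}<\infty$. This is immediate under (B.2), so assume (B.1). On $[0,\lambda]$ take $p(t)=(\lambda+3t)(\lambda-t)^2\geq0$. Since $p(\lambda)=p'(\lambda)=0$ and $p'(0)=\lambda^2$, two integrations by parts give
\begin{equation}\label{eq:P}
P(x)=-\frac1{x^2}\Big(\lambda^2+\int_0^\lambda p''(t)\cos xt\dd t\Big)=-\frac{\lambda^2+o(1)}{x^2},\qquad x\to\infty .
\end{equation}
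Hence $P\leq0$ on some half-line $[R,\infty)$. From $U\geq g$ we have $|U|\leq U+2|g|$. As $S\geq0$, the identity \eqref{eq:fubini} yields
\[
\int_0^\lambda|U(\sigma+it)|p(t)\dd t\leq\int_0^RS(x)|P(x)|\dd x+2\int_0^\lambda|g(t)|p(t)\dd t,\qquad 1<\sigma\leq2 .
\]
The right side does not depend on $\sigma$, and $p\geq\lambda^3/4$ on $[0,\lambda/2]$.
\end{proof}

It remains to verify the hypothesis of Lemma \ref{lem:fejer}. Fix $T>0$ and let $\tau(x)=e^{-|x|}S(|x|)$. By \eqref{eq:fejer} and \eqref{eq:fubini},
\begin{equation}\label{eq:I}
\begin{split}
I_\sigma(h)&:=\frac2\pi\int_0^TU(\sigma+it)\Big(1-\frac tT\Big)\cos ht\dd t\\
&\phantom{:}=\int_0^\infty S(x)e^{-\sigma x}\big(K_T(x-h)+K_T(x+h)\big)\dd x .
\end{split}
\end{equation}
By monotone convergence, $I_\sigma(h)\to(\tau*K_T)(h)$ as $\sigma\to1^+$, and this limit is finite for every $h$ by Claim \ref{cl:bound}.

Claim \ref{cl:bound} and \eqref{eq:L1} also give $\int_\eta^T|f(t)|\dd t\leq M_T$ for all $\eta\in(0,T)$, so $\int_0^T|f(t)|\dd t\leq M_T$. Using $1-\cos ht\leq h^2\eta^2/2$ on $[0,\eta]$ and \eqref{eq:L1} on $[\eta,T]$, we find
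\[
\limsup_{\sigma\to1^+}\int_0^T|U(\sigma+it)-f(t)|(1-\cos ht)\dd t\leq M_Th^2\eta^2 .
\]
Since $\eta$ is arbitrary, it follows that, for each $h$,
\begin{equation}\label{eq:difference}
\lim_{\sigma\to1^+}\big(I_\sigma(0)-I_\sigma(h)\big)=\frac2\pi\int_0^Tf(t)\Big(1-\frac tT\Big)(1-\cos ht)\dd t .
\end{equation}
The left side is $(\tau*K_T)(0)-(\tau*K_T)(h)$. The right side has a finite limit as $h\to\infty$, by the Riemann--Lebesgue lemma. Thus Lemma \ref{lem:fejer} applies, and Theorem \ref{th:main} is proved. \qed

\section{The Laplace--Stieltjes case: proof of Theorem \ref{th:stieltjes}}\label{sec:stieltjes}

Integration by parts shows that $\mathcal{L}\{S;s\}$ converges for $\re s>1$ and that $\mathcal{L}\{\mathrm{d}S;s\}=s\mathcal{L}\{S;s\}$. So it again suffices to prove that $e^{-x}S(x)$ has a finite limit. The modification in Claim \ref{cl:positive} still changes the transform by $C/(s-1)$ plus an entire function, and we may assume $S\geq0$. Since $\re\big((\sigma+it)e^{-ixt}\big)=\sigma\cos xt+t\sin xt$, the identity \eqref{eq:fubini} becomes
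\begin{equation}\label{eq:fubini2}
\int_0^TU(\sigma+it)p(t)\dd t=\int_0^\infty S(x)e^{-\sigma x}\big(\sigma P(x)-P'(x)\big)\dd x .
\end{equation}

First let $p$ be the cubic on $[0,\lambda]$. The polynomial $q(t)=tp(t)$ satisfies $q(0)=q(\lambda)=q'(\lambda)=0$, so $P'(x)=x^{-2}\int_0^\lambda q''(t)\sin xt\dd t=o(x^{-2})$. By \eqref{eq:P}, there is $R>0$ such that $\sigma P(x)-P'(x)\leq-\lambda^2/(2x^2)$ for $x\geq R$ and $1<\sigma<2$. For these $\sigma$,
\begin{equation}\label{eq:both}
\int_0^\lambda U(\sigma+it)p(t)\dd t+\frac{\lambda^2}{2}\int_R^\infty\frac{S(x)}{x^2e^{\sigma x}}\dd x
\leq\int_0^RS(x)\big(2|P(x)|+|P'(x)|\big)\dd x .
\end{equation}
The first integral is therefore bounded above, and Claim \ref{cl:bound} follows as before. That integral is also bounded below under either (B.1) or (B.2), so monotone convergence gives \eqref{eq:koga}.

Next fix $T>0$ and put
\[
w(h)=\int_0^\infty e^{-x}S(x)K_T(x-h)\dd x,\qquad h\in\R .
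\]
Both $K_T(x)$ and $K_T'(x)$ are $O(1/(1+x^2))$. By \eqref{eq:koga} and dominated convergence, $w\in C^1(\R)$, and $w$ and $v:=w+w'$ tend to $0$ at $-\infty$. Define $I_\sigma(h)$ by the first line of \eqref{eq:I}. Then \eqref{eq:fubini2} with $P(x)=K_T(x-h)+K_T(x+h)$ and dominated convergence give
\[
\lim_{\sigma\to1^+}I_\sigma(h)=v(h)+v(-h).
\]
The integrability of $f$ on $(0,T)$ and formula \eqref{eq:difference} were derived from \eqref{eq:L1} and Claim \ref{cl:bound} alone, so they remain valid. By the Riemann--Lebesgue lemma, $v(h)$ has a finite limit $a_T$ as $h\to\infty$. Hence
\[
w(h)=e^{-h}w(0)+\int_0^he^{y-h}v(y)\dd y\longrightarrow a_T ,
\]
and $(\tau*K_T)(h)=w(h)+w(-h)\to a_T$ as well. Lemma \ref{lem:fejer} finishes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}
The proofs are unchanged if \eqref{eq:L1} and (B.1) or (B.2) are assumed only along one common sequence $\sigma_n\to1^+$. They therefore cover Koga's original sequential hypotheses directly, without the reflection principle used in \cite[Remark 7.2]{CV}.
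\end{remark}

\begin{remark}
The cubic weight explains why Koga's condition is superfluous. Let $S\geq0$ have convergent Laplace transform for $\re s>1$, and let $U=\re\mathcal{L}\{S;\cdot\}$ satisfy (B.1) or (B.2). For the cubic, the left side of \eqref{eq:fubini} is then bounded below, so \eqref{eq:P} and monotone convergence give \eqref{eq:koga}. This uses neither slow decrease nor any information on $U(\sigma+it)$ for $|t|>\lambda$.
\end{remark}

\end{document}
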